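\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Y}{\mathcal Y}
\newcommand{\En}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\defn}[1]{\emph{#1}}
\DeclareMathOperator{\sgn}{sgn}

\title{Global Rigidity in $\ell_p^d$ for Non-Integer Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when the edge lengths of a graph determine a configuration of its
vertices in $\ell_p^d$ up to isometry. For $p\neq 2$, combinatorial answers have
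been known only for $d\le 2$. In this paper, we give one in every dimension and
for every non-integer $p>1$. A graph on at least three vertices has a non-empty
open set of globally rigid configurations if and only if it is $2$-connected and
contains $d$ edge-disjoint spanning trees after the deletion of any one edge.
When $p$ is irrational, or is a non-integer fraction with even numerator in
lowest terms, we show moreover that almost every configuration of such a graph
is globally rigid.
\end{abstract}

\section{Introduction}\label{sec:intro}

A basic problem of distance geometry is to recover a set of points from some of
their pairwise distances. Let $G$ be a simple graph on $n$ vertices. A
\defn{configuration} places the vertices in $\ell_p^d$, that is, in $\RR^d$ with
the norm $(\sum_k|t_k|^p)^{1/p}$. It is \defn{globally rigid} if every
configuration with the same edge lengths is its image under an isometry. We would
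like to tell from $G$ alone whether to expect this.

In Euclidean space, Hendrickson~\cite{hendrickson} found necessary conditions on
the graph. Connelly~\cite{connelly} and Jackson and Jord\'an~\cite{jj} showed
that they are sufficient in the plane. Gortler, Healy and Thurston~\cite{ght}
proved that, in every dimension, all generic configurations of a graph behave in
the same way.

When $p\ne2$ there are no continuous rotations, and the relevant graphs are
different. We call $G$ \defn{$d$-tree-connected} if it has $d$ edge-disjoint
spanning trees, and \defn{redundantly} so if $G-e$ is $d$-tree-connected for each
edge $e$. Kitson and Power~\cite{kp} proved that $2$-tree-connectivity
characterizes local rigidity in $\ell_p^2$, and conjectured the analogous
statement in all dimensions (see~\cite{dkn}).

For global rigidity, Dewar, Hewetson and Nixon~\cite{dhn} call a \emph{graph}
globally rigid if it has a non-empty open set of globally rigid configurations.
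They proved that, in a non-Euclidean plane with an analytic norm, these are the
$2$-connected, redundantly $2$-tree-connected graphs. They also proved that the
corresponding conditions are necessary in higher dimensions, for analytic norms
with finitely many linear isometries. Among the $\ell_p$ norms, their results
cover the even integers $p\ge4$. For these exponents, Sugiyama and
Tanigawa~\cite{st} showed that global rigidity in the plane is a generic
property, and that $2$-connectivity together with local rigidity in
$\ell_p^{d+1}$ suffices in $\ell_p^d$. They pose the extension of the theorem
of~\cite{ght} to $\ell_p$ spaces as an open problem. Dewar~\cite{dewar} has since
settled the planes $\ell_1^2$ and $\ell_\infty^2$. To our knowledge, there is no
earlier characterization for any $p\neq2$ when $d\ge3$, or for any non-integer
$p$ when $d=2$.

Our first main result gives such a characterization in all dimensions.

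\begin{theorem}\label{thm:main}
Let $p>1$ be a real number that is not an integer, let $d\ge1$, and let $G$ have
$n\ge3$ vertices. Then $G$ has a non-empty open set of globally rigid
configurations in $\ell_p^d$ if and only if it is $2$-connected and redundantly
$d$-tree-connected. If $G$ fails these conditions, then its globally rigid
configurations have measure zero.
\end{theorem}

The second main result says that, for most exponents, the open set can be taken
to have full measure. Thus global rigidity is a generic property for these
exponents.

\begin{theorem}\label{thm:main2}
Let $G$ be a $2$-connected, redundantly $d$-tree-connected graph with $n\ge3$
vertices. Its globally rigid configurations in $\ell_p^d$ contain an open set of
full measure in each of the following cases:
\begin{itemize}
\item[(i)] $p>1$ is irrational;
\item[(ii)] $p=\mu/\nu>1$ in lowest terms, with $\nu\ge2$, and either $\mu$ is
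even or $\nu\ge n-1$;
\item[(iii)] $p>1$ lies outside a certain finite set, which depends on $G$ and
$d$.
\end{itemize}
\end{theorem}

Both theorems follow by combining Theorems~\ref{thm:good}, \ref{thm:suff}
and~\ref{thm:nec} below.

\begin{remark}
By Theorem~\ref{thm:nw}, every $2d$-edge-connected graph is redundantly
$d$-tree-connected. So for non-integer $p$, every $2d$-connected graph is
globally rigid in $\ell_p^d$. For $d\ge2$ this is sharp, since $K_{2d}$ has only
$d(2d-1)$ edges.
\end{remark}

\begin{remark}
Two cases remain open. We treat integer exponents only through (iii). For a
fraction with odd numerator and small denominator, we obtain an open set of
globally rigid configurations, but we do not show that it has full measure.
\end{remark}

Our starting point is an idea of Gkioulekas, Gortler, Theran and
Zickler~\cite{ggtz}. They study Euclidean lengths without squaring them, and
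construct loops in complex configuration space that negate one length at a time.
They then use the multilinearity of the determinant to show that a suitable
choice of signs gives a matrix of the expected rank. (A related use of square
roots appears in~\cite{cros}.) In $\ell_p^d$, the entries of the rigidity matrix
are $(p-1)$st powers of coordinate differences, and similar loops multiply them,
one at a time, by $e^{2\pi ip}$. We call these operations \defn{flips}.

Flips determine the rank of the rigidity matrix directly. Global rigidity,
however, depends on the minors of a stress matrix, and these are far from
multilinear. The central step of this paper is Proposition~\ref{prop:key}. There
we use flips to separate the $d$ spanning trees at a collinear configuration, and
then build a nearby stress of maximal rank, one path at a time.

\section{Measurements and stresses}\label{sec:setup}

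We begin with notation. The standard facts that we use from graph theory and
analysis are collected in Appendix~\ref{sec:facts}.

\begin{definition}
Throughout, $G=(V,E)$ is a simple graph with $V=\{1,\dots,n\}$ and $n\ge3$. We
fix $d\ge1$ and a real $p>1$ with $p\ne2$, and we set $m:=p-1$ and $D:=d(n-1)$.

For $z\in\CC^V$ and an edge $e=\{i,j\}$ with $i<j$, put $z_e:=z_j-z_i$. Products,
quotients and powers of vectors are taken edge by edge. In such an expression, a
vector $z\in\CC^V$ stands for $(z_e)_{e\in E}$. The \defn{boundary map}
$\partial:\CC^E\to\CC^V$ is defined by
\begin{equation}\label{eq:adj}
\sum_{v\in V}(\partial c)_v\,z_v=\sum_{e\in E}c_e\,z_e\qquad\text{for all }z.
\end{equation}
The entries of $\partial c$ sum to zero. A \defn{unit flow} on a cycle (or path)
is a vector $c$ that is $\pm1$ on its edges and $0$ elsewhere, with
$\partial c=0$ (except at the ends of the path).

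For $h\in\CC^E$, the \defn{Laplacian} $L(h)$ is the matrix of
$u\mapsto\partial(hu)$. We write $L(h)[A]$ for its principal submatrix on
$A\subset V$.
\end{definition}

\begin{definition}
We write a configuration as $x=(x^1,\dots,x^d)$, where $x^k\in\RR^V$ lists the
$k$th coordinates of the vertices. The \defn{measurement map} is
\[
f(x):=\sum_{k=1}^d|x^k|^p\in\RR^E .
\]
For $F\subset E$, we write $f_F$ for its components indexed by $F$.

The hyperplanes $x^k_e=0$ are the \defn{walls}. The components of the complement
of their union are the \defn{chambers}. The \defn{positive chamber} $\Delta_+$ is
the one in which every $x^k_e$ is positive.
\end{definition}

The map $f$ is $C^1$ everywhere, and it is real analytic on each chamber. It will
be convenient to treat the entries of its differential as variables.

\begin{definition}
For $y=(y^1,\dots,y^d)\in(\CC^E)^d$, the \defn{rigidity matrix} $R(y)$ is the
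matrix of the map
\[
(\CC^V)^d\to\CC^E,\qquad (u^1,\dots,u^d)\mapsto\sum_k y^ku^k .
\]
A \defn{stress} of $y$ is a vector $\omega$ in the left kernel of $R(y)$.
Equivalently, $\partial(\omega y^k)=0$ for all $k$. If all of the $x^k_e$ are
non-zero, the \defn{stress matrices} of $\omega$ are
\[
\Omega^k(\omega):=L(\omega y^k/x^k),\qquad k=1,\dots,d .
\]
At a real configuration we always take $y=y(x)$, where
$y^k_e(x):=\sgn(x^k_e)|x^k_e|^m$. Then $df_x=pR(y(x))$.
\end{definition}

These stress matrices are the coordinated ones of~\cite{st}. The kernel of
$\Omega^k(\omega)$ always contains $x^k$ and the all-ones vector $\mathbf 1$. The
rank of $R(y)$ is at most $D$, because translations lie in its kernel.

The next lemma is the familiar description of generic $d$-frames~\cite{ww}.

\begin{lemma}\label{lem:forests}
Every minor of $R(y)$ has degree at most one in each variable $y^k_e$. The rows
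indexed by $F\subset E$ are independent for some $y$ if and only if $F$ is a
union of $d$ forests.
\end{lemma}
\begin{proof}
Row $e$ is linear in $(y^1_e,\dots,y^d_e)$ and involves no other variables. This
gives the first claim. It also shows that a minor which is not identically zero
is non-zero at some $y$ for which each $(y^1_e,\dots,y^d_e)$ is a standard basis
vector. Such a $y$ colors the edges with $d$ colors, and $R(y)$ is then the
direct sum of the incidence matrices of the color classes. The rows in $F$ are
independent exactly when each class meets $F$ in a forest.
\end{proof}

\begin{definition}
A \defn{circuit} is a minimal set $C\subset E$ that is not a union of $d$
forests. We write $V(C)$ for the set of vertices that it covers.
\end{definition}

By Theorem~\ref{thm:nw} and minimality, a circuit has $|C|>d(|V(C)|-1)$. Hence,
for each $e\in C$, the set $C-e$ is a disjoint union of $d$ spanning trees of
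$V(C)$. Since $G$ is simple, $|V(C)|\ge3$.

\begin{definition}\label{def:test}
For each circuit $C$, fix an edge $e_0=\{a,b\}\in C$. The rows of $R(y)$ in $C$
and the columns belonging to $V(C)-a$ form a matrix with one more row than
columns. Its signed maximal minors, extended by zero outside of $C$, form a
stress $\omega_C(y)$. We set
\[
H_{C,k}(x,y):=\det\Omega^k(\omega_C(y))\,[V(C)\setminus\{a,b\}].
\]
For each non-empty union $F$ of $d$ forests, we also fix one $|F|\times|F|$ minor
of the rows in $F$ that is not identically zero. These minors and the $H_{C,k}$
are the \defn{test polynomials}.
\end{definition}

There are finitely many test polynomials, and they do not depend on $p$. Each is
an integer polynomial in the $y^k_e$ and the $1/x^k_e$. The $e$th entry of
$\omega_C(y)$ does not involve row $e$, so each entry of $\Omega^k(\omega_C(y))$
has degree at most one in each $y$-variable. Thus $H_{C,k}$ has degree at most
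$n-2$ in each $y$-variable.

\begin{definition}\label{def:good}
A configuration $x$ in a chamber is \defn{good} if the following hold.
\begin{itemize}
\item[(a)] No test polynomial vanishes at $(x,y(x))$.
\item[(b)] Whenever $c$ is a unit flow on a cycle and $s$ is a non-constant
choice of signs on that cycle, we have $\sum_e s_ec_ex^k_e\ne0$ for all $k$.
\end{itemize}
A chamber is \defn{good} if no test polynomial, evaluated at $(x,y(x))$, vanishes
identically on it.
\end{definition}

Condition (b) removes finitely many hyperplanes, since $\partial(sc)\ne0$. So by
analyticity, the good configurations in a good chamber form an open subset of
full measure.

\section{Flips}\label{sec:flips}

In this section we continue $y(x)$ analytically. Set
$\zeta:=e^{2\pi ip}=e^{2\pi im}$. Its multiplicative order is infinite when $p$
is irrational, and is the denominator of $p$ otherwise. In particular,
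$\zeta\ne1$ when $p$ is not an integer.

\begin{definition}
Let $\Delta$ be a chamber. Put $\gamma^k_e:=1$ if $x^k_e>0$ on $\Delta$, and
$\gamma^k_e:=e^{-\pi ip}$ otherwise. Let $\Y_\Delta$ be the set of pairs
$(x,y)\in(\CC^V)^d\times(\CC^E)^d$ such that, for each $e$ and $k$, there is a
$\lambda^k_e\in\CC$ with
\[
x^k_e=\exp(\lambda^k_e),\qquad y^k_e=\gamma^k_e\exp(m\lambda^k_e).
\]
A \defn{flip} multiplies a single $y^k_e$ by $\zeta$. It maps $\Y_\Delta$ to
itself. We write $\Y_+$ for $\Y_{\Delta_+}$.
\end{definition}

For $x\in\Delta$, the pair $(x,y(x))$ lies in $\Y_\Delta$. To see this, take
$\lambda^k_e=\log|x^k_e|$, with $\pi i$ added when $x^k_e<0$.

The following theorem lets us test a polynomial at points that are far from real.

\begin{theorem}\label{thm:flips}
Let $\Delta$ be a chamber, and let $P(x,y)$ be an integer polynomial in the
$y^k_e$ and the $1/x^k_e$. Then $P(x,y(x))$ is not identically zero on $\Delta$
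in each of the following cases.
\begin{itemize}
\item[(a)] $P$ is non-zero at some point of $\Y_\Delta$.
\item[(b)] $P$ is a non-zero function of $(x,y)$, and its degree in each $y^k_e$
is less than the order of $\zeta$.
\item[(c)] $P$ is a non-zero function of $(x,y)$, and $p$ lies outside a finite
set that depends on $P$ and $\Delta$.
\end{itemize}
\end{theorem}

\subsection{Proof}

The argument for (a) and (b) follows the covering space and sign flip arguments
of~\cite[Sections 2 and 4]{ggtz}.

\begin{lemma}\label{lem:cover}
The complex manifold
$\Lambda:=\{(z,\lambda)\in\CC^V\times\CC^E:\ z_e=\exp(\lambda_e)\text{ for all }e\}$
is connected.
\end{lemma}
\begin{proof}
It is a covering space of the complement of the complex hyperplanes $z_e=0$, and
this complement is path-connected. Two points in a fiber differ by an element of
$(2\pi i\ZZ)^E$.

Since $G$ is simple, the hyperplanes are distinct. So, given $e$, there is a
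point that lies on the $e$th hyperplane and on no other. Along a small transverse
circle around this point, $z_e$ winds once about the origin and the other edge
differences do not wind. Join this circle to any base point by a path. The
resulting loop lifts to a path that adds $2\pi i$ to $\lambda_e$ and leaves the
rest of $\lambda$ unchanged. Such paths connect any two points of a fiber.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flips}]
For (a), consider the holomorphic function $P(x,\gamma\exp(m\lambda))$ on
$\Lambda^d$, where $x$ gives local coordinates. If $P(x,y(x))$ vanishes on
$\Delta$, this function vanishes on an open set of real points in such a chart.
By Lemma~\ref{lem:cover} and the identity theorem, it vanishes everywhere.

For (b), choose $x\in\Delta$ so that $P(x,\cdot)$ is a non-zero polynomial. Under
flips, each $y^k_e$ independently takes more values than its degree in $P$. A
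non-zero polynomial cannot vanish on such a product set, so (a) applies.

For (c), choose $x\in\Delta$ with algebraically independent coordinates. Then
$P(x,\cdot)\ne0$, and by unique factorization the numbers $|x^k_e|$ are
multiplicatively independent. Thus, as a function of $m$, the value $P(x,y(x))$
is a non-trivial linear combination of functions $\exp(\beta m)$ with distinct
real $\beta$. Such a function has finitely many real zeros.
\end{proof}

\begin{remark}
Lemma~\ref{lem:forests} and part (b) show that, for non-integer $p$, almost every
configuration of a $d$-tree-connected graph has a rigidity matrix of rank $D$.
This is the part of the conjecture of Kitson and Power that we will need.
\end{remark}

\section{Stress matrices of circuits}\label{sec:stress}

In this section we determine which chambers are good. The main result is:

\begin{theorem}\label{thm:good}
If $p$ is not an integer, then $\Delta_+$ is good. In cases (i) and (ii) of
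Theorem~\ref{thm:main2}, every chamber is good. For fixed $G$ and $d$, every
chamber is good for all but finitely many $p$.
\end{theorem}

The degree of $H_{C,k}$ is too high for Theorem~\ref{thm:flips}(b) to apply in
general, and we do not yet know that $H_{C,k}$ is non-zero at all. Both
difficulties are handled by the next proposition.

\begin{proposition}\label{prop:key}
Suppose that $p$ is not an integer, and let $C$ be a circuit. Then there is a
point of $\Y_+$ at which $H_{C,k}\ne0$ for all $k$.
\end{proposition}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:good}]
Applying Proposition~\ref{prop:key} with any one non-integer exponent shows that
every test polynomial is a non-zero function of $(x,y)$. The last claim of the
theorem then follows from Theorem~\ref{thm:flips}(c).

Now let $p$ be a non-integer. The minors of $R(y)$ have degree at most one in
each variable, so Theorem~\ref{thm:flips}(b) handles them in every chamber. The
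same part handles the $H_{C,k}$ in every chamber when $\zeta$ has order at least
$n-1$. In the chamber $\Delta_+$, they are handled by Proposition~\ref{prop:key}
and Theorem~\ref{thm:flips}(a). Finally, if $p=\mu/\nu$ with $\mu$ even, then
$e^{-\pi ip}$ is a $\nu$th root of unity, and hence a power of $\zeta$. So
$\Y_\Delta=\Y_+$ for every $\Delta$, and the same reasoning covers all chambers.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}

The plan is to prescribe the stress and then solve for the configuration. The
stress will be a sum of flows of rapidly decreasing sizes, each carried by one
tree. This makes the stress matrices block triangular to leading order. We use
one lemma about forests, which is proven in Section~\ref{sec:forest}.

Let $U:=V(C)$ and $U^\circ:=U\setminus\{a,b\}$, where $e_0=\{a,b\}$ is the edge
from Definition~\ref{def:test}. Partition $C-e_0$ into spanning trees
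$T_1,\dots,T_d$ of $U$. Let $Z$ be the cycle in $T_1+e_0$, and let $w$ be a vertex
of $Z$ other than $a$ and $b$.

\paragraph{The base point}
Let $\xi\in\RR^V$ satisfy $\xi_1<\dots<\xi_n$, so that every $\xi_e$ is positive.
For $z\in\CC^V$ near $\xi$, powers of $z_e$ are taken on the principal branch.
Define $\kappa^1\in\CC^E$ to be $1$ on every edge. For $k\ge2$, define $\kappa^k$
to be $\zeta$ on $T_k$ and $1$ elsewhere. For any $x^1,\dots,x^d$ near $\xi$,
setting
\begin{equation}\label{eq:sheet}
y^k:=\kappa^k(x^k)^m
\end{equation}
gives a point of $\Y_+$.

\begin{lemma}\label{lem:base}
If $x^1,\dots,x^d$ are close enough to $\xi$ and $y$ is given by
\eqref{eq:sheet}, then the rows of $R(y)$ in $C-e_0$ are independent.
\end{lemma}
\begin{proof}
By continuity, we may assume that $x^k=\xi$ for all $k$. There are $d(|U|-1)$
rows, so it suffices to show that if they annihilate $u$, then each $u^k$ is
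constant on $U$.

Let $\bar u:=\sum_ku^k$. The rows in $T_1$ say that $\bar u$ is constant on $U$.
For $k\ge2$, the row of an edge $e\in T_k$ says that
$\bar u_e+(\zeta-1)u^k_e=0$. As $\zeta\ne1$, this makes $u^k$ constant on $U$.
Then $u^1$ is constant there as well.
\end{proof}

\paragraph{Levels}
We now define vectors $c_0,\dots,c_r\in\RR^E$. We write $F_t$ for the support of
$c_t$, and $X_t$ for the set of vertices covered by $F_0\cup\dots\cup F_t$. The
symbol $\delta$ with a subscript denotes a standard basis vector.

First, let $c_0$ be a unit flow on $Z$.

Next, for $2\le k\le d$, let $c_{k-1}$ and $c'_k$ be the unique vectors supported
on the tree $T_k$ with
\[
\partial c_{k-1}=(\xi_b-\xi_w)\delta_a+(\xi_w-\xi_a)\delta_b+(\xi_a-\xi_b)\delta_w,
\qquad
\partial c'_k=\delta_a-\delta_b .
\]
The three coefficients on the left are non-zero. So $F_{k-1}$ is the smallest
subtree of $T_k$ containing $a$, $b$ and $w$, and it contains the support of
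$c'_k$. From \eqref{eq:adj} we get
\begin{equation}\label{eq:moment}
\sum_e(c_{k-1})_e\,\xi_e=0,\qquad\sum_e(c'_k)_e\,\xi_e=\xi_a-\xi_b .
\end{equation}

Finally, suppose that $t\ge d$ and $X_{t-1}\ne U$. If every $T_k$ induced a
connected graph on $X_{t-1}$, then, counting $e_0$, this set would span more than
$d(|X_{t-1}|-1)$ edges of $C$. That would contradict the minimality of $C$. So
some $T_k$ induces a disconnected graph on $X_{t-1}$. A shortest path in $T_k$
between two different components has at least one interior vertex, and has no
interior vertex in $X_{t-1}$. Let $c_t$ be a unit flow on this path. We continue
until we reach $X_r=U$.

Put $X_{-1}:=\{a,b\}$ and $A_t:=X_t\setminus X_{t-1}$. The sets $A_t$, some of
which may be empty, partition $U^\circ$. The sets $F_t$ and $A_t$ do not depend on
$\xi$. By construction, $\partial c_t$ vanishes on $A_t$, and $F_t\setminus\{e_0\}$
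is a subtree of a single $T_k$ that has a vertex outside of $A_t$.

\begin{lemma}\label{lem:blocks}
We can choose $\xi$ so that every matrix $L_t:=L(c_t/\xi)[A_t]$ is non-singular.
\end{lemma}
\begin{proof}
The edge $e_0$ does not contribute to any $L_t$. The vector $c_t$ does not depend
on the coordinates of $\xi$ in $A_t$. (For $1\le t<d$ it depends on $\xi_a$,
$\xi_b$ and $\xi_w$, and these vertices lie in $X_0$.) So
Lemma~\ref{lem:forest}, applied to $F_t\setminus\{e_0\}$ and $A_t$, shows that
$\det L_t$ is a non-zero rational function of $\xi$. Finitely many such functions
are simultaneously non-zero at some increasing real $\xi$.
\end{proof}

We fix such a $\xi$.

\paragraph{Equilibrium away from $a$ and $b$}
For small $\eps\in\CC$ and $\theta\in\CC^d$, our candidate stress is
\[
\omega(\eps,\theta):=\xi^{-m}\Big(\sum_{t=0}^r\eps^tc_t+\theta_1\delta_{e_0}
+\sum_{k=2}^d\eps^{k-1}\theta_kc'_k\Big).
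\]
Once $\omega$ is given, the equilibrium equations for the $d$ coordinates are
uncoupled. It will help to interpolate between them. For $k\ge2$ and
$\psi\in[0,2\pi p]$, let $\kappa^{k,\psi}$ be $e^{i\psi}$ on $T_k$ and $1$
elsewhere. This runs from $\kappa^1$ to $\kappa^k$. When $\kappa$ is $\kappa^1$
or one of the $\kappa^{k,\psi}$, we consider the system
\begin{equation}\label{eq:system}
\big(\partial(\kappa\,\omega(\eps,\theta)\,z^m)\big)_v=0\quad(v\in U^\circ),
\qquad z_v=\xi_v\quad(v\notin U^\circ).
\end{equation}

\begin{lemma}\label{lem:solve}
There is a neighborhood of $(\eps,\theta)=(0,0)$, independent of $\kappa$, on
which \eqref{eq:system} has a solution $z(\eps,\theta;\kappa)$ with the following
properties. It is holomorphic in $(\eps,\theta)$, smooth in $\psi$, and equal to
$\xi$ when $\eps=0$. For $\eps\ne0$, the matrix
$L(\kappa\omega z^{m-1})[U^\circ]$ is non-singular.
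\end{lemma}
\begin{proof}
Let $v\in A_t$. The vertex $v$ is not covered by $F_0,\dots,F_{t-1}$ or by $e_0$,
so $\omega_e$ is divisible by $\eps^t$ for every edge $e$ at $v$. We divide the
equation at $v$ by $\eps^t$. The result is still holomorphic.

The vector $\kappa$ has a single value $\kappa_t\ne0$ on $F_t$. So at $\eps=0$,
the divided equation reads
\[
\kappa_t\,\big(\partial(\hat c_t\,(z/\xi)^m)\big)_v=0,
\]
where $\hat c_t=c_t+\theta_{t+1}c'_{t+1}$ if $1\le t<d$, and $\hat c_t=c_t$
otherwise. Since $\partial\hat c_t$ vanishes on $A_t$, the vector $z=\xi$ solves
these equations for every $\theta$.

At $\eps=0$, the equations for $A_t$ involve only the coordinates of $z$ in $X_t$.
Thus, at $z=\xi$ and $\theta=0$, the Jacobian with respect to the coordinates in
$U^\circ$ is block triangular, with diagonal blocks $m\kappa_tL_t$. It is
non-singular by Lemma~\ref{lem:blocks}. The implicit function theorem gives a
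locally unique solution. It does so uniformly in $\psi$, which ranges over a
compact interval.

The Jacobian remains non-singular near this point. Up to the factors $\eps^{-t}$
on its rows, it equals $mL(\kappa\omega z^{m-1})[U^\circ]$.
\end{proof}

\paragraph{Equilibrium at $a$ and $b$}
One equation remains for each coordinate, and we will solve these using $\theta$.
With $z=z(\eps,\theta;\kappa)$, define
\[
\En(\eps,\theta;\kappa):=\sum_e\kappa_e\,\omega_e(\eps,\theta)\,z_e^{\,p}.
\]
The vector $\partial(\kappa\omega z^m)$ is supported on $\{a,b\}$, and its entries
sum to zero. So by \eqref{eq:adj},
\begin{equation}\label{eq:energy}
\En=(\xi_a-\xi_b)\,\big(\partial(\kappa\omega z^m)\big)_a .
\end{equation}
Thus $\partial(\kappa\omega z^m)=0$ exactly when $\En=0$. We abbreviate
$\En_k:=\En(\eps,\theta;\kappa^k)$.

\begin{lemma}\label{lem:close}
For all small $\eps$, there is a $\theta(\eps)$, tending to $0$ with $\eps$, at
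which $\En_1=\dots=\En_d=0$.
\end{lemma}
\begin{proof}
Since $\partial c_0=0$, we have $\En_1(0,\theta)=\theta_1\xi_{e_0}$.

Now let $k\ge2$, and differentiate $\En(\eps,\theta;\kappa^{k,\psi})$ with respect
to $\psi$. The variation of $z$ contributes
$p\sum_v(\partial(\kappa\omega z^m))_v\,dz_v/d\psi$, which is zero by
\eqref{eq:system}. Hence
\[
\frac{d\En}{d\psi}=ie^{i\psi}\sum_{e\in T_k}\omega_ez_e^{\,p}.
\]
The only levels that meet $T_k$ are $k-1$ and, possibly, some levels $t\ge d$. So
on $T_k$ we have
\[
\omega=\eps^{k-1}\xi^{-m}\big(c_{k-1}+\theta_kc'_k+O(\eps)\big).
\]
Also $z=\xi+O(\eps)$, uniformly in $\theta$ and $\psi$. Using \eqref{eq:moment}
and integrating over $\psi$, we obtain
\[
\En_k-\En_1=\eps^{k-1}\big((\zeta-1)(\xi_a-\xi_b)\,\theta_k+O(\eps)\big).
\]

Therefore the $d$ functions $\En_1$ and $\eps^{1-k}(\En_k-\En_1)$, for
$2\le k\le d$, are holomorphic near the origin. At $\eps=0$ they are non-zero
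constant multiples of $\theta_1,\dots,\theta_d$, respectively. The implicit
function theorem gives the common zero $\theta(\eps)$.
\end{proof}

\paragraph{Conclusion of the proof}
Take a small $\eps\ne0$. Let $\omega:=\omega(\eps,\theta(\eps))$ and
$x^k:=z(\eps,\theta(\eps);\kappa^k)$, and define $y$ by \eqref{eq:sheet}. Then
$(x,y)\in\Y_+$. By \eqref{eq:system}, \eqref{eq:energy} and
Lemma~\ref{lem:close}, the vector $\omega$ is a non-zero stress of $y$ supported
on $C$.

By Lemma~\ref{lem:base}, the stresses supported on $C$ form a line, and
$\omega_C(y)\ne0$. So $\omega_C(y)$ is a non-zero multiple of $\omega$. Finally,
$\Omega^k(\omega)=L(\kappa^k\omega(x^k)^{m-1})$, and Lemma~\ref{lem:solve} says
that its principal submatrix on $U^\circ$ is non-singular. Thus
$H_{C,k}(x,y)\ne0$ for all $k$. \qed

\subsection{Laplacians of forests}\label{sec:forest}

It remains to prove the lemma that was used for the diagonal blocks.

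\begin{lemma}\label{lem:forest}
Let $F$ be a forest, and let $A$ be a set of its vertices that contains no whole
component. Let $c\in\CC^E$ have support $F$. Fix distinct values $z_v$ for
$v\notin A$. Then $\det L(c/z)[A]$ is a non-zero rational function of
$(z_v)_{v\in A}$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:matrixtree}, the determinant is
$\sum_\Phi\prod_{e\in\Phi}c_e/z_e$. The sum runs over the spanning subforests
$\Phi$ of $F$ in which each component has exactly one vertex outside of $A$, which
we call its root. Each such $\Phi$ has $|A|$ edges, and by hypothesis there is at
least one, say $\Phi_0$.

For $v\in A$, let $z_v$ be the value at its root in $\Phi_0$, plus $\eta$ times
its distance from that root. Then $z_e=\pm\eta$ on $\Phi_0$. Since $F$ is a
forest, any other edge of $F$ joins two different components of $\Phi_0$, and so
its difference $z_e$ has a non-zero limit as $\eta\to0$. The term of $\Phi_0$ is
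therefore a non-zero multiple of $\eta^{-|A|}$, and all other terms are
$O(\eta^{1-|A|})$.
\end{proof}

\section{Global rigidity}\label{sec:global}

We now return to real configurations. Let $W:=\{z\in\RR^V:z_1=0\}$. After a
translation, every configuration lies in $W^d\cong\RR^D$, and we regard $f$ as a
map on this space. Two configurations are \defn{equivalent} if they have the same
image under $f$, and \defn{congruent} if they differ by an isometry. By
Theorem~\ref{thm:isom}, the congruence classes in $W^d$ are the orbits of the
finite group $\Gamma$ of signed permutations of the $d$ coordinates. A set of
Lebesgue measure zero will be called \defn{null}.

\subsection{Sufficiency}

\begin{theorem}\label{thm:suff}
Let $G$ be $2$-connected and redundantly $d$-tree-connected. Then, in any good
chamber, the globally rigid configurations contain an open subset of full
measure.
\end{theorem}

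The plan is to show that a second realization shares its stresses with the first,
as in~\cite{connelly}, and then to use the kernel of the stress matrices, as
in~\cite{ght}. The last step is a real analytic version of the passage from
contact loci to identifiability for secant varieties~\cite{cc}, which is applied
to even $p$ in~\cite{st}. Throughout this subsection, $G$ is as in the theorem.

\begin{lemma}\label{lem:kernel}
Let $x$ be good. Then $df_x$ has rank $D$. If $u\in\RR^V$ satisfies
$\Omega^k(\omega)u=0$ for every real stress $\omega$ of $y(x)$, then $u$ is a
linear combination of $\mathbf 1$ and $x^k$.
\end{lemma}
\begin{proof}
Since $x$ is good, the independent sets of rows of $R(y(x))$ are exactly the
unions of $d$ forests. So the rank is $D$, and the minimal dependent sets of rows
are the circuits. By redundancy, every edge lies in a circuit.

For each circuit $C$, we have $H_{C,k}\ne0$. So the restriction of $u$ to $V(C)$
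is a combination of $\mathbf 1$ and $x^k$, and the ratio $u_e/x^k_e$ is constant
on $C$. Partition $E$ into classes $E_1,\dots,E_q$ according to the value of this
ratio. We must show that $q=1$. (This amounts to a known connectivity property of
the matroid; see~\cite[Section 2.3]{dewar}.)

No circuit meets two classes, so the ranks of the classes add up to $D$. The rows
of a circuit $C$ force each coordinate of a kernel vector to be constant on
$V(C)$, and each $E_j$ is a union of circuits. So the rank of $E_j$ is $d$ times
the size of a maximal forest in $E_j$. It follows that, however we choose a
maximal forest in each class, their union has $n-1$ edges. This union is
connected and spanning, so it is a tree.

If $q>1$, then by $2$-connectivity some cycle meets two classes. It meets each
class in a forest, and we can extend these forests to maximal ones. Their union
contains a cycle, which is a contradiction.
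\end{proof}

Let $\mathcal R\subset W^d$ be the open set of configurations that lie on no wall
and at which $df$ has rank $D$. On $\mathcal R$, the map $f$ is an analytic
immersion.

\begin{lemma}\label{lem:local}
Let $B$ be an open set of good configurations, and let
$\Psi:B\to B'\subset\mathcal R$ be an analytic diffeomorphism onto an open set,
with $f\circ\Psi=f$. Then $\Psi(x)$ is congruent to $x$ for all $x\in B$.
\end{lemma}
\begin{proof}
Write $x':=\Psi(x)$ and $\Phi:=\Psi^{-1}$. By the chain rule, $df_x$ and
$df_{x'}$ have the same image. So $x$ and $x'$ have the same stresses.

For $\tau\in\RR^d$ near $(1,\dots,1)$, let
$\tau\cdot x':=(\tau_1x'^1,\dots,\tau_dx'^d)$. This scaling does not change the
stresses. So every stress $\omega$ of $x$ is also a stress of
$\Phi(\tau\cdot x')$. We differentiate its $l$th equilibrium equation with respect
to $\tau_k$, at $\tau=(1,\dots,1)$. This shows that the derivative of the $l$th
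coordinate vector of $\Phi(\tau\cdot x')$ lies in the kernel of
$\Omega^l(\omega)$, taken at $x$. The derivative also lies in $W$. By
Lemma~\ref{lem:kernel}, it equals $\alpha_{kl}x^l$ for some real number
$\alpha_{kl}$.

Put $Q_l:=|x^l|^p$ and $Q'_k:=|x'^k|^p$, which are vectors in $\RR^E$.
Differentiating the identity $f(\tau\cdot x')=f(\Phi(\tau\cdot x'))$ gives
\begin{equation}\label{eq:span}
Q'_k=\sum_l\alpha_{kl}\,Q_l .
\end{equation}
Define
\[
S_l:=\{y^l(x)\,u:u\in W\},\qquad S'_k:=\{y^k(x')\,u:u\in W\}.
\]
Since $df_x$ has rank $D$, the spaces $S_l$ have dimension $n-1$ and their sum is
direct. The same is true of the $S'_k$. We have $0\ne Q_l\in S_l$, so the $Q_l$
span a space $Y$ of dimension $d$. In particular, \eqref{eq:span} shows that the
$\alpha_{kl}$ are analytic functions of $x\in B$.

Now differentiate \eqref{eq:span} with respect to $x^l$, in a direction $u\in W$.
The left side gives a vector in $S'_k$. The right side gives
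$p\,\alpha_{kl}\,y^l(x)u$ plus a vector in $Y$. Hence $S_l\subset S'_k+Y$ whenever
$\alpha_{kl}\ne0$. As $0\ne Q'_k\in S'_k\cap Y$, the space $S'_k+Y$ has dimension
at most $d+(n-2)$. On the other hand, for $l\ne l'$ the space $S_l+S_{l'}+Y$ has
dimension $d+2(n-2)$, which is larger. So each row of $(\alpha_{kl})$ has only one
non-zero entry.

The $Q'_k$ are independent, so these entries lie in distinct columns. Since
$\sum_kQ'_k=f(x)=\sum_lQ_l$, they all equal $1$. Thus there is a permutation $\pi$
and there are signs $s^k_e$ such that $x'^k_e=s^k_e\,x^{\pi(k)}_e$ for all $e$ and
$k$.

For a unit flow $c$ on a cycle, we have $\sum_ec_ex'^k_e=0$. By
Definition~\ref{def:good}(b), this forces $s^k$ to be constant on that cycle. Any
two edges lie on a common cycle, so $s^k$ is constant on $E$. Hence
$x'^k=\pm x^{\pi(k)}$.
\end{proof}

\begin{lemma}\label{lem:open}
The globally rigid configurations in $\mathcal R$ form an open set.
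\end{lemma}
\begin{proof}
Let $x\in\mathcal R$ be globally rigid. Suppose that $x_j\to x$, and that $x'_j$ is
equivalent but not congruent to $x_j$. Since $G$ is connected, the $x'_j$ are
bounded. A subsequence converges to a configuration that is equivalent, and hence
congruent, to $x$. After applying an element of $\Gamma$, we may assume that the
limit is $x$. This contradicts the injectivity of $f$ near $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:suff}]
By Lemma~\ref{lem:open}, it suffices to show that the good configurations that are
not globally rigid form a null set. Suppose that they do not.

By Theorem~\ref{thm:measure}(b), the set $f(W^d\setminus\mathcal R)$ has zero
$D$-dimensional Hausdorff measure. An immersion is locally bi-Lipschitz, so the
preimage of this set in $\mathcal R$ is null. Thus, for almost every good $x$, all
equivalent configurations lie in $\mathcal R$.

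Cover $\mathcal R$ by countably many open sets, each of which is embedded by $f$
as an analytic submanifold of $\RR^E$. For one of these sets, say $O$, there is a
non-null set $A$ of good configurations, each of which is equivalent to a
non-congruent configuration in $O$. Choose $x_0\in A$ so that every neighborhood
of $x_0$ meets $A$ in a non-null set.

Near $f(x_0)$, the submanifold $f(O)$ is the zero set of an analytic map $h$. On a
small ball $B$ of good configurations around $x_0$, the analytic map $h\circ f$
vanishes on $A\cap B$. So it vanishes on all of $B$. Therefore
$\Psi:=(f|_O)^{-1}\circ f$ is defined and analytic on $B$. Its differential is
invertible, because $df$ has rank $D$ on $B$. After shrinking $B$,
Lemma~\ref{lem:local} shows that $\Psi(x_0)$ is congruent to $x_0$. This
contradicts $x_0\in A$.
\end{proof}

\subsection{Necessity}

The converse does not use flips, and it holds for all $p\in(1,\infty)$ other than
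$2$. We follow Hendrickson~\cite{hendrickson}, and~\cite{dhn} for analytic norms.
Some extra care is needed because $f$ may fail to be twice differentiable at the
walls.

\begin{theorem}\label{thm:nec}
Suppose that $G$ is not $2$-connected, or is not redundantly $d$-tree-connected.
Then its globally rigid configurations form a null set.
\end{theorem}
\begin{proof}
If $G$ is disconnected, we can translate one component freely. Suppose that $v$ is
a cut vertex. Reflecting one component of $G-v$ through the position of $v$ gives
an equivalent configuration. An isometry that does the same must fix the positions
of $v$ and of a vertex in another component. For almost every $x$, only the
identity fixes both, so the two configurations are not congruent.

From now on, let $G$ be $2$-connected, and let $e$ be an edge such that $G-e$ is
not $d$-tree-connected. By Lemma~\ref{lem:forests}, the differential of $f_{E-e}$
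has rank at most $D-1$ everywhere. Fix a chamber $\Delta$. The rank of $df$ takes
its maximum over $\Delta$ on an open subset of full measure. If this maximum is
less than $D$, then the constant rank theorem gives infinitely many configurations
equivalent to each point of that subset, and we are done.

Otherwise, some $D$ rows are independent at almost every point of $\Delta$. They
must include $e$, so we write them as $F+e$. Consider the $C^1$ map
$f_F:W^d\to\RR^{D-1}$. We claim that almost every point of $\RR^{D-1}$ is a regular
value on whose fiber $\Gamma$ acts freely.

To see this, note that the walls cut $W^d$ into finitely many relatively open
faces, and that $f_F$ is analytic on each face. A critical point of $f_F$ is also a
critical point of its restriction to the face containing that point. So Sard's
theorem, applied to each face, shows that the critical values are null. Moreover,
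a non-identity element of $\Gamma$ fixes a subspace of $W^d$ of dimension at most
$(d-1)(n-1)\le D-2$, and the image of this subspace is null. This proves the
claim.

The map $f_F$ is a submersion on an open subset of full measure in $\Delta$. So,
for almost every $x\in\Delta$, the value $f_F(x)$ is as in the claim and the rows
in $F+e$ are independent at $x$. Let $K$ be the component through $x$ of the fiber
of $f_F$. It is a closed subset of $W^d$ and a one-dimensional $C^1$ manifold.
Along $K$, the rows in $F$ have rank $D-1$, so they span all of the rows in $E-e$.
Hence $f_{E-e}$ is constant on $K$. Since $G-e$ is connected, $K$ is bounded, and
so it is a circle.

The stabilizer $\Gamma_K$ of $K$ acts freely on it, so $K/\Gamma_K$ is also a
circle. The function $f_e$ descends to this quotient, and it is strictly monotone
near the class of $x$. By the intermediate value theorem, it takes the value
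$f_e(x)$ at some $x'\in K$ in a different class. Then $x'$ is equivalent to $x$. An
element of $\Gamma$ that sent $x$ to $x'$ would preserve $K$, so $x'$ is not
congruent to $x$.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:main2}]
If $G$ fails one of the two conditions, then Theorem~\ref{thm:nec} applies, and a
null set has empty interior.

Suppose that $G$ satisfies both. For non-integer $p$, the chamber $\Delta_+$ is
good by Theorem~\ref{thm:good}. By Theorem~\ref{thm:suff}, it contains a non-empty
open set of globally rigid configurations. In the cases listed in
Theorem~\ref{thm:main2}, every chamber is good. The walls are null, so
Theorem~\ref{thm:suff} then gives an open set of full measure.
\end{proof}

\begin{remark}
For rational $p$, the set of globally rigid configurations is semi-algebraic and
defined over $\QQ$. So in that case our statements about almost every configuration
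hold for every configuration with algebraically independent coordinates.
\end{remark}

\appendix

\section{Standard facts}\label{sec:facts}

We list the classical results used above.

\begin{theorem}[Nash-Williams, Tutte; see~\cite{diestel}]\label{thm:nw}
An edge set is a union of $d$ forests if and only if each non-empty subset $F$ has
at most $d(|V(F)|-1)$ edges. A graph is $d$-tree-connected if and only if, for
every partition of its vertices into $q$ parts, at least $d(q-1)$ edges join
different parts.
\end{theorem}

\begin{theorem}[Matrix-tree theorem; see~\cite{chaiken}]\label{thm:matrixtree}
For $h\in\CC^E$ and $A\subsetneq V$, we have
$\det L(h)[A]=\sum_\Phi\prod_{e\in\Phi}h_e$. The sum is over the spanning forests
$\Phi$ in which each component has exactly one vertex outside of $A$.
\end{theorem}

\begin{theorem}[See~\cite{federer}]\label{thm:measure}
\leavevmode
\begin{itemize}
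\item[(a)] A real analytic function on a connected open subset of $\RR^D$ either
vanishes identically or has a null zero set.
\item[(b)] Let $g$ be a $C^1$ map from $\RR^D$ to a Euclidean space. The image of
a null set, and the image of the set where $dg$ has rank less than $D$, both have
zero $D$-dimensional Hausdorff measure.
\item[(c)] The critical values of a $C^\infty$ map form a null set. The preimage
of a null set under a $C^1$ submersion is null.
\end{itemize}
\end{theorem}

\begin{theorem}[See~\cite{kp,st}]\label{thm:isom}
For $1<p<\infty$ and $p\ne2$, every isometry of $\ell_p^d$ is a signed permutation
of the coordinates followed by a translation.
\end{theorem}

\end{document}
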